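\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cU{\mathcal{U}}
\newcommand\sR{\mathsf{R}}
\newcommand\jv{\langle v\rangle}

\begin{document}

\title[Kinetic equations with measurable coefficients]{Sobolev estimates for kinetic Fokker--Planck equations with coefficients measurable in position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K70, 35Q84, 35R05, 35B45}
\keywords{Kinetic Fokker--Planck equations, partially BMO coefficients, specular reflection, counterexamples}

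\begin{abstract}
We ask how much regularity in the position variable is needed for the $L_p$ theory of kinetic Fokker--Planck equations. We prove maximal regularity for all $p\in(1,\infty)$ when the diffusion matrix is only measurable in $(t,x_d)$, provided that $a_{dd}$ is rough in just one of these two variables. Small mean oscillation is allowed in the other variables. The condition on $a_{dd}$ cannot be dropped: for each $p>3/2$, including $p=2$, the estimate fails for some coefficient $a(t,x)$ that does not depend on the velocity at all. As an application, we solve the specular reflection problem in a half space with no symmetry condition on the diffusion matrix.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the kinetic Fokker--Planck equation
\begin{equation}\label{main}
Pu+b\cdot D_vu+(c+\lambda)u=f,\qquad P:=Y-a_{ij}D_{v_iv_j},\quad Y:=\partial_t+v\cdot D_x,
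\end{equation}
when the diffusion matrix has no continuity in the position $x$. The coefficients are measurable functions of $z=(t,x,v)\in\bR^{1+2d}$. The matrix $a$ is symmetric, and for some $\delta\in(0,1)$ and $K\ge0$,
\begin{equation}\label{ellip}
\delta|\xi|^2\le a_{ij}\xi_i\xi_j\le\delta^{-1}|\xi|^2,\qquad |b|+|c|\le K.
\end{equation}
We are interested in the Calder\'on--Zygmund estimate
\begin{equation}\label{CZ}
\|D_v^2u\|_{L_p}\le N\big(\|Pu\|_{L_p}+\|u\|_{L_p}\big).
\end{equation}

Coefficients that are rough in $x$ arise in two ways. In nonlinear models, $a$ is a velocity integral of the unknown, so a priori it is regular in $v$ but only bounded in $(t,x)$. The simplest example is $Yu=(\int u\,dv)D_v\cdot(D_vu+vu)$, studied in \cite{IM}. In boundary value problems, reflecting a solution across a specular wall $\{x_d=0\}$ changes the sign of $a_{id}$, $i<d$, and so creates a jump.

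Dong and Yastrzhembskiy \cite{DY1} proved \eqref{CZ} for matrices that are measurable in $t$ and have small mean oscillation in $(x,v)$. Since $P$ is of first order in both $t$ and $x$, one may expect $x$ to be as harmless as $t$. Henderson and Wang \cite{HW} put forward this analogy in the Schauder setting and asked whether regularity in $x$ can be dispensed with. To our knowledge, for general $\delta$ it has not been decided whether \eqref{CZ} needs regularity in $x$, even when $p=2$, $d=1$, and $a$ is independent of $v$.

Our answer has two parts.
\begin{itemize}
\item One position variable is harmless. The estimate \eqref{CZ} holds for every $p\in(1,\infty)$ if $a=a(t,x_d)$ is measurable and $a_{dd}$ depends only on $t$ or only on $x_d$. It persists under perturbations with small mean oscillation (Theorem \ref{thm_main}).
\item Time and position together are not harmless. For every $p>3/2$ there is a scalar coefficient $a(t,x)$ for which \eqref{CZ} fails. Bounded solutions of $Pu=0$ can also fail to be $C^\alpha$ in $v$, for any prescribed $\alpha>0$ (Theorem \ref{thm_counter}).
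\end{itemize}
The first part extends the unweighted solvability theorem of \cite{DY1} to specular reflection in a half space, with no extra condition on $a$ (Theorem \ref{thm_spec}). We do not know whether \eqref{CZ} holds for general $a(t,x)$ when $1<p\le3/2$.

The positive part adapts an idea of Dong and Ryu \cite{DR}, who treat the degenerate operator $x_d^2D_i(a_{ij}D_j)$ with the same pattern of measurable coefficients. They remove the mixed coefficients by a shear built from $a_{id}/a_{dd}$. They then prove a weighted bound for $u$ alone, by testing the equation and using Hardy's inequality, and they recover the derivatives by localization. For us the degenerate coefficient is the factor $v$ in front of $D_x$, and the weights are powers of the velocity.

Section \ref{sec_main} states the results. In Section \ref{sec_apriori} we prove the weighted zeroth-order estimate, which gives the case $d=1$, $p=2$. We also estimate tangential derivatives there, using a random version of the shear. Section \ref{sec_simple} passes to all $p$ by a level set argument, and Section \ref{sec_bmo} contains the proofs of the solvability theorems. In Section \ref{sec_counter} we build the counterexample, in which short pulses of strong, $x$-dependent diffusion alternate with phase mixing. A Poincar\'e inequality is proved in Appendix \ref{sec_app}.

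We next describe earlier work. Interior $L_p$ estimates for coefficients that are VMO in all variables are due to Bramanti, Cerutti, and Manfredini \cite{BCM}. Global estimates for continuous coefficients appear in \cite{BCLP,NZ}, and for coefficients depending only on time in \cite{CZ}. The papers \cite{DY1,DY2} allow measurability in time together with small mean oscillation in $(x,v)$. They also cover mixed norms and weights, which we do not consider. For bounded measurable coefficients in divergence form, solutions are H\"older continuous with some small exponent \cite{GIMV}. Theorem \ref{thm_counter} shows that no exponent independent of $\delta$ is available, even when $a$ does not depend on $v$.

For specular reflection, Sobolev estimates were obtained in \cite{GHJO,DGY} by a mirror extension. That argument uses the structure of the Laplacian or of the Landau matrix to keep the extended coefficients continuous. H\"older estimates for rough coefficients are in \cite{Si,Zh}. Optimal boundary regularity for smooth coefficients is in \cite{RW}, and in \cite{KW1,KW2} for other boundary conditions.

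For uniformly parabolic equations, coefficients measurable in time and one space variable were treated by Kim and Krylov \cite{KK}. There too, $a_{dd}$ cannot be rough in both variables, by the examples of Krylov \cite{K16} and of Dong and Li \cite{DL}. Those examples require $p\ne2$, and their coefficients are rough in the diffusive variable. Ours covers $p=2$, and the coefficient is constant in the diffusive variable.

We close with some notation. We write $x=(x',x_d)$, $v=(v',v_d)$, $\jv=(1+|v|^2)^{1/2}$, and $\|\cdot\|_p=\|\cdot\|_{L_p}$. The average of $g$ over a set $C$ is $(g)_C$. We set
\[
C_r(z_0):=\{|t-t_0|<r^2,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\qquad C_r:=C_r(0),
\]
and $\cM$ is the uncentered maximal operator over these cylinders. A coefficient is called \emph{smooth} if its derivatives of all orders are bounded.

\section{Main results}\label{sec_main}

\subsection{Function spaces}

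For an open set $\cU$, let $S_p(\cU)$ be the space of $u$ with $u,D_vu,D_v^2u,Yu\in L_p(\cU)$. For $T\in(-\infty,\infty]$, we write $L_p(T)$ and $S_p(T)$ when $\cU=(-\infty,T)\times\bR^{2d}$, and $S_p:=S_p(\infty)$. The form of $P$ and the family of cylinders are preserved by simultaneous rotations of $x$ and $v$, by the dilations $(r^2t,r^3x,rv)$, and by the Galilean translations $(t+t_0,x+x_0+tv_0,v+v_0)$.

We use the following known facts.

\begin{prop}\label{known}
Let $p\in(1,\infty)$ and let $a$ satisfy \eqref{ellip}.

$(i)$ If $a=a(t)$, then $P+\lambda:S_p(T)\to L_p(T)$ is invertible for $\lambda>0$, and
\[
\|D_v^2u\|_{L_p(T)}+\|(-\Delta_x)^{1/3}u\|_{L_p(T)}\le N(d,p,\delta)\|Pu\|_{L_p(T)},\qquad u\in S_p(T).
\]

$(ii)$ If $a=a(t,v)$ is Lipschitz in $v$, then \eqref{CZ} holds on $S_p$, with $N$ depending only on $d,p,\delta$, and the Lipschitz constant.

$(iii)$ $C_c^\infty$ is dense in $S_p$. If $0\le 1/p-1/q<1/(4d+2)$, then $\|u\|_q+\|D_vu\|_q\le N\|u\|_{S_p}$.

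$(iv)$ Let $a=a(t,x)$, $\lambda\ge0$, and let $h\in S_2(C_2)$ solve $(P+\lambda)h=g$. Then
\[
\sup_{C_1}|h|\le N(d,\delta)\big(\|h\|_{L_2(C_2)}+\|g\|_{L_\infty(C_2)}\big).
\]
If $\lambda=0$ and $g=0$, the same bound holds for a H\"older norm of $h$ on $C_1$, with an exponent depending only on $d$ and $\delta$.
\end{prop}

For $(i)$, $(ii)$, and the density, see \cite[Theorem 2.6]{DY1} and \cite[Section 2]{DY2}. The embedding is Young's inequality for the fundamental solution of $Y-\Delta_v+1$, since this kernel and its $v$-gradient lie in $L_r$ for $r<(4d+2)/(4d+1)$. Part $(iv)$ is from \cite{GIMV}. It applies because $P$ is in divergence form when $a$ is independent of $v$.

\subsection{Equations in the whole space}

\begin{definition}
A matrix $a$ satisfying \eqref{ellip} is \emph{simple} if there are a unit vector $e$ and $(\alpha_1,\alpha_2)\ne(0,0)$ such that $a$ is a measurable function of $(t,x\cdot e)$, and $a_{ij}e_ie_j$ is a function of $\alpha_1t+\alpha_2\,x\cdot e$.
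\end{definition}

The main examples are $a=a(t,x_d)$ with $a_{dd}=a_{dd}(t)$ or $a_{dd}=a_{dd}(x_d)$. The class of simple matrices is preserved by the symmetries above, by mollification in $(t,x\cdot e)$, and by convex combination with the identity matrix $I$.

\begin{assumption}[$\gamma_0,R_0$]\label{ass}
For every cylinder $C$ of radius at most $R_0$, there is a simple matrix $\bar a$, which may depend on $C$, such that $(|a-\bar a|)_C\le\gamma_0$.
\end{assumption}

\begin{theorem}\label{thm_main}
Let $p\in(1,\infty)$, $T\in(-\infty,\infty]$, and $R_0>0$. There are $\gamma_0=\gamma_0(d,p,\delta)>0$ and $\lambda_0=\lambda_0(d,p,\delta,K,R_0)\ge1$ with the following property. Under Assumption \ref{ass} $(\gamma_0,R_0)$, for any $\lambda\ge\lambda_0$ and $f\in L_p(T)$, equation \eqref{main} has a unique solution $u\in S_p(T)$. It satisfies
\begin{equation}\label{est}
\lambda\|u\|+\sqrt\lambda\|D_vu\|+\|D_v^2u\|+\|Yu\|+\|(-\Delta_x)^{1/3}u\|\le N\|f\|,
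\end{equation}
where $\|\cdot\|=\|\cdot\|_{L_p(T)}$ and $N=N(d,p,\delta)$.
\end{theorem}

If $f$ vanishes for $t<S$, then so does $u$, by uniqueness in $S_p(S)$. Thus, after multiplication by $e^{-\lambda_0t}$, the theorem also solves the Cauchy problem with zero initial data on finite intervals.

\begin{theorem}\label{thm_counter}
Let $d=1$, $p>3/2$, and $\alpha\in(0,1)$. There are $\delta\in(0,1)$, $t_*>1$, a coefficient $a=a(t,x)$ satisfying \eqref{ellip}, and a bounded solution of
\begin{equation}\label{homog}
u_t+vu_x=a(t,x)u_{vv}\quad\text{in }(0,t_*)\times\bR^2
\end{equation}
with the following properties. For each $T<t_*$, all derivatives of $u$ in $(x,v)$ are bounded on $(0,T)\times\bR^2$. However, on $Q:=(1,t_*)\times(0,4\pi)\times(-1,1)$,
\[
u_{vv}\notin L_p(Q),\qquad u_v\notin L_{2p}(Q),\qquad
\sup_{(t,x,v),(t,x,w)\in Q}\frac{|u(t,x,v)-u(t,x,w)|}{|v-w|^\alpha}=\infty .
\]
For this coefficient, there is no $N$ such that \eqref{CZ} holds on $S_p(T)$ for all $T$.
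\end{theorem}

The matrix $\operatorname{diag}(1,\dots,1,a(t,x_d))$ gives the same conclusion in every dimension.

\subsection{Equations in a half space}

Let $\sR:=\operatorname{diag}(1,\dots,1,-1)$ and $z^*:=(t,\sR x,\sR v)$. A function $u$ on $\Omega_T:=\{t<T,\ x_d>0\}$ belongs to $S_p^{\rm sp}(T)$ if its extension by $u(z)=u(z^*)$ belongs to $S_p(T)$. For functions that are smooth up to the boundary, this imposes the specular condition $u(t,x',0,v)=u(t,x',0,\sR v)$.

\begin{theorem}\label{thm_spec}
Let $p\in(1,\infty)$, $T\in(-\infty,\infty]$, and $R_0>0$. There are $\gamma_1=\gamma_1(d,p,\delta)>0$ and $\lambda_1=\lambda_1(d,p,\delta,K,R_0)$ with the following property. Suppose that for every cylinder $C$ of radius at most $R_0$ there is a matrix $\bar a_C(t)$ satisfying \eqref{ellip} with $(|a-\bar a_C|)_C\le\gamma_1$. Then for any $\lambda\ge\lambda_1$ and $f\in L_p(\Omega_T)$, equation \eqref{main} has a unique solution $u\in S_p^{\rm sp}(T)$. Its extension satisfies \eqref{est}, with $N\|f\|_{L_p(\Omega_T)}$ on the right.
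\end{theorem}

\section{A priori estimates}\label{sec_apriori}

In this section the coefficients are smooth. No constant depends on their derivatives.

Let $d=1$ and $a=a(x)$. In the variable $y=\int_0^xa$, we have $v\partial_x-a\partial_v^2=a(v\partial_y-\partial_v^2)$. Apply Proposition \ref{known} $(i)$ to $\zeta(t/n)\phi(y,v)$, where $\zeta\in C_c^\infty(\bR)$, and let $n\to\infty$. This gives
\begin{equation}\label{stat}
\|\phi_{vv}\|_p\le N(p,\delta)\|v\phi_x-a\phi_{vv}\|_p,\qquad \phi\in C_c^\infty(\bR^2).
\end{equation}
The same substitution in the evolution equation only moves the rough coefficient in front of $\partial_t$. The next lemma handles this term. Its proof combines the weighted zeroth-order method of \cite{DR} with a moment argument and a commutator of the kind used in hypocoercivity \cite{V}.

\begin{lemma}\label{lem_L2}
Let $d=1$ and let $a$ be simple. Then $\|u_{vv}\|_2\le N(\delta)\|Pu\|_2$ for all $u\in C_c^\infty(\bR^3)$.
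\end{lemma}

\begin{proof}
By Proposition \ref{known} $(i)$ and a Galilean translation, we may assume $a=a(x)$. After a Fourier transform in $t$, we need to show that
\[
\|\phi_{vv}\|\le N\|i\tau\phi+v\phi_x-a\phi_{vv}\|
\]
for $\tau\in\bR$ and complex $\phi\in C_c^\infty(\bR^2)$. Here $\|\cdot\|$ and $(\cdot,\cdot)$ are the $L_2$ norm and inner product. The case $\tau=0$ is \eqref{stat}. By dilation and complex conjugation, we may otherwise take $\tau=1$. Put
\[
f:=i\phi+v\phi_x-a\phi_{vv},\quad Z:=\|\jv^{-2/3}\phi\|,\quad B:=\|\jv^{-1/3}\phi_v\|,\quad \Theta:=\|f\|+B .
\]

\textbf{1.} \emph{Weighted energy.} For $L\ge1$, let $w=(1+v^2/L^2)^{-1/3}$. Then
\[
\jv^{-2/3}\le w\le L^{2/3}\jv^{-2/3},\qquad |w''|\le NL^{-2/3}\jv^{-4/3}.
\]
Since $a$ does not depend on $v$,
\[
\operatorname{Re}(f,w\phi)=\int aw|\phi_v|^2-\frac12\int aw''|\phi|^2 .
\]
Hence $\delta B^2\le L^{2/3}\|f\|Z+NL^{-2/3}Z^2$. Taking $L$ large, we obtain for every $\varepsilon>0$
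\begin{equation}\label{energy}
\Theta\le\varepsilon Z+N_\varepsilon\|f\| .
\end{equation}

\textbf{2.} \emph{Hardy's inequality.} Fix an even, non-negative $\psi\in C_c^\infty(-1,1)$ with unit integral. Set $m_j(x):=\int v^j\psi\phi\,dv$ and $\sigma:=\int v^2\psi\,dv$. Poincar\'e's inequality in $v$ gives $\|m_1\|+\|m_2-\sigma m_0\|\le NB$. Testing the equation with $v^j\psi$, we find
\[
im_j+m_{j+1}'=e_j,\qquad \|e_j\|\le N\Theta,\qquad j=0,1 .
\]
The equation with $j=1$ shows that $\|m_2'\|\le N\Theta$. The equation with $j=0$ yields $i(m_0,m_2)=(e_0,m_2)+(m_1,m_2')$. Therefore $\sigma\|m_0\|^2\le N\Theta(\|m_0\|+\Theta)$, and so $\|m_0\|\le N\Theta$. Hardy's inequality in $v$ gives $\|\jv^{-4/3}(\phi-m_0)\|\le NB$. Thus
\begin{equation}\label{hardy}
\|\jv^{-4/3}\phi\|\le N\Theta .
\end{equation}

\textbf{3.} \emph{Localization.} Take $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. By \eqref{hardy}, both $\chi(v)\phi$ and $U:=(1-\chi(v))\phi$ solve the equation with right-hand sides of norm at most $N\Theta$. Using \eqref{stat} and \eqref{hardy}, we get
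\begin{equation}\label{low}
\|(\chi\phi)_{vv}\|\le N\Theta .
\end{equation}
Let $A:=\|U_{vv}\|$. The function $U$ is supported in $\{|v|\ge1\}$ and satisfies
\begin{equation}\label{high}
U_x+\frac{iU}{v}=\frac Gv,\qquad \|G\|\le N(\Theta+A),\qquad \||v|^{-1/3}U_v\|+\||v|^{-4/3}U\|\le N\Theta .
\end{equation}
We test its original equation with $-U_{vv}$. Since $\operatorname{Re}(iU+vU_x,-U_{vv})=\operatorname{Re}(U_x,U_v)$, substituting $U_x$ from \eqref{high} gives
\[
\delta A^2\le N\Theta A+\|G\|\,\|U_v/v\|+\||v|^{-2/3}U\|\,\||v|^{-1/3}U_v\|\le N\Theta(A+\Theta+Z).
\]
Consequently,
\begin{equation}\label{second}
A\le N(\Theta+Z).
\end{equation}

\textbf{4.} \emph{The zeroth-order estimate.} Let $\omega=|v|^{2/3}$ and $J:=2\omega\partial_v+\omega'$. The operators $J$ and $\partial_x$ are skew-symmetric and commute, so $(U_x,JU)$ is real. Moreover,
\[
\operatorname{Im}(iU/v,JU)=\int v^{-1}\partial_v(\omega|U|^2)=\||v|^{-2/3}U\|^2 .
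\]
Pairing \eqref{high} with $JU$ therefore gives $\||v|^{-2/3}U\|^2\le N(\Theta+A)\Theta$. With \eqref{hardy} and \eqref{second}, this implies $Z^2\le N\Theta(\Theta+Z)$, that is, $Z\le N\Theta$. Now \eqref{energy} with a small $\varepsilon$ yields $Z+\Theta\le N\|f\|$. The lemma follows from \eqref{low} and \eqref{second}.
\end{proof}

Tangential derivatives can be estimated with no restriction on $a_{dd}$. We write $u$ as a conditional expectation of solutions of equations whose coefficients depend only on time. The use of averaging over random shifts to transfer $L_p$ estimates is due to Krylov and Priola \cite{KP}; see \cite{MMP} for kinetic operators.

\begin{lemma}\label{lem_tan}
Let $d\ge2$, $p\in(1,\infty)$, and $a=a(t,x_d)$. Then $\|D_{v'}^2u\|_p\le N(d,p,\delta)\|Pu\|_p$ for all $u\in C_c^\infty$.
\end{lemma}

\begin{proof}
Replacing $(t,x)$ by $(-t,-x)$ and translating in time, we may assume that $u$ is supported in $0<t<T$ and work with $f:=-(Y+a_{ij}D_{v_iv_j})u$. For $i,j<d$, put
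\[
\beta_i:=a_{id}/a_{dd},\qquad \hat a_{ij}:=a_{ij}-a_{dd}\beta_i\beta_j,\qquad \hat\sigma:=(2\hat a)^{1/2}.
\]
The Schur complement $\hat a$ satisfies \eqref{ellip}.

Let $W$ and $W'$ be independent Wiener processes of dimensions $1$ and $d-1$. For $y\in\bR^2$, solve
\[
dX_t=V_t\,dt,\qquad dV_t=\sqrt{2a_{dd}(t,X_t)}\,dW_t,\qquad (X_0,V_0)=y .
\]
The linearized drift and noise matrices of this system are nilpotent. Hence its flow has Jacobian one, and
\begin{equation}\label{invariant}
\int_{\bR^2}\bE\,g(X_t,V_t)\,dy=\int_{\bR^2}g\qquad\text{for } g\ge0 .
\end{equation}
Define $\xi_t:=\int_0^t\beta(s,X_s)\,dV_s$, $\eta_t:=\int_0^t\xi_s\,ds$, and
\[
\tilde u(t,x',v'):=u(t,x'+\eta_t,X_t,v'+\xi_t,V_t).
\]
Define $\tilde f$ from $f$ in the same way. For $s\ge t$, let
\[
V_s':=v'+\int_t^s\hat\sigma(r,X_r)\,dW_r',\qquad X_s':=x'+\int_t^sV_r'\,dr,
\]
and set
\[
U(t,x',v'):=\bE'\int_t^T\tilde f(s,X_s',V_s')\,ds,
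\]
where $\bE'$ integrates over $W'$ only.

For a fixed path of $W$, the function $U$ is smooth and rapidly decreasing in $(x',v')$. It solves
\[
\big(\partial_t+v'\cdot D_{x'}+\hat a_{ij}(t,X_t)D_{v_iv_j}\big)U=-\tilde f,\qquad U(T,\cdot)=0 .
\]
By Proposition \ref{known} $(i)$ with time reversed, $\|D_{v'}^2U\|_p\le N\|\tilde f\|_p$ on $(0,T)\times\bR^{2d-2}$.

The process $(X_s'+\eta_s,X_s,V_s'+\xi_s,V_s)$ has generator $v\cdot D_x+a_{ij}D_{v_iv_j}$. It\^o's formula therefore gives
\[
\tilde u(t,x',v')=\bE\big[U(t,x',v')\,\big|\,W_r,\ r\le t\big].
\]
The derivatives of $U$ in $v'$ have deterministic bounds, so we may differentiate this identity. By Jensen's inequality, $\bE\|D_{v'}^2\tilde u\|_p^p\le N\bE\|\tilde f\|_p^p$. The shifts $\eta_t$ and $\xi_t$ do not change these norms. Integrating in $y$ and using \eqref{invariant} completes the proof.
\end{proof}

\section{Equations with simple coefficients}\label{sec_simple}

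For a fixed dimension $d$, consider the following two statements about all smooth simple matrices. The constants may depend only on $d$, $\delta$, and the exponents.
\begin{itemize}
\item[$(E_p)$] $\|D_v^2u\|_p\le N\|Pu\|_p$ for all $u\in C_c^\infty$.
\item[$(R_{p,q})$] $\|D_v^2h\|_{L_q(C_1)}\le N\|D_v^2h\|_{L_p(C_2)}$ whenever $h\in S_p(C_2)$ and $Ph=0$.
\end{itemize}
By H\"ormander's theorem, $h$ is smooth in $C_2$. By symmetry, $(R_{p,q})$ extends, in averaged form, to all pairs $C_r(z_0)\subset C_{2r}(z_0)$.

If $a$ is independent of $v$, then testing with $|u|^{p-2}u$ gives $\lambda\|u\|_p\le\|(P+\lambda)u\|_p$. Thus $(E_p)$, Proposition \ref{known}, and the method of continuity show that, for smooth simple $a$ and $\lambda>0$,
\begin{equation}\label{resolvent}
P+\lambda:S_p\to L_p\ \text{ is invertible},\qquad \|D_v^2(P+\lambda)^{-1}g\|_p\le N\|g\|_p .
\end{equation}

We use the following level set lemma, which goes back to Caffarelli and Peral \cite{CP}. This form is \cite[Theorem 3.1 and Section 5]{AM}. It applies because the cylinders are comparable to the balls of a space of homogeneous type; see \cite[Section 3]{DY1}.

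\begin{lemma}\label{lem_level}
Let $1<\sigma<\sigma_1<\infty$, $A\ge1$, $0\le F\in L_\sigma$, and $G\ge0$. Suppose that on each cylinder $C$ we have $F\le F_1+F_2$, with $F_1,F_2\ge0$ and
\[
(F_1)_C\le G(z),\qquad (F_2^{\sigma_1})_C^{1/\sigma_1}\le A\big(\cM F(z)+G(z)\big)\qquad\text{for all }z\in C .
\]
Then $\|F\|_\sigma\le N(d,\sigma,\sigma_1,A)\|G\|_\sigma$.
\end{lemma}

\begin{lemma}\label{lem_pert}
Let $1<p_0<p<q<\infty$, and suppose that $(E_{p_0})$ and $(R_{p_0,q})$ hold. There is $\gamma_0>0$ such that Assumption \ref{ass} $(\gamma_0,R_0)$ implies
\[
\|D_v^2u\|_p\le N\big(\|Pu\|_p+R_0^{-2}\|u\|_p\big),\qquad u\in C_c^\infty .
\]
Here $\gamma_0$ and $N$ depend only on $d$, $\delta$, and the exponents. In particular, $(E_p)$ holds.
\end{lemma}

\begin{proof}
By dilation, we may take $R_0=1$. First let $u$ be supported in a time interval of length $\varrho^2$. Fix $p_1\in(p_0,p)$, and put $F:=|D_v^2u|^{p_0}$ and
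\[
G:=N_1\cM(|Pu|^{p_0})+N_1(\gamma_0+\varrho^2)^{1-p_0/p_1}\big(\cM|D_v^2u|^{p_1}\big)^{p_0/p_1},
\]
where $N_1$ is large and independent of $\gamma_0$ and $\varrho$. We check the hypothesis of Lemma \ref{lem_level} on $C=C_r(z_0)$, with $\sigma=p/p_0$ and $\sigma_1=q/p_0$.

If $2r>1$, take $F_1=F$ and $F_2=0$. The support of $u$ occupies a fraction at most $2\varrho^2$ of $C$, so H\"older's inequality gives $(F)_C\le G$ on $C$.

If $2r\le1$, let $C':=C_{2r}(z_0)$. After mollification, there is a smooth simple $\bar a$ with $(|a-\bar a|)_{C'}\le2\gamma_0$. Let $\bar P$ be the corresponding operator, and set
\[
w:=e^{(t-t_0)/r^2}(\bar P+r^{-2})^{-1}\big(e^{-(t-t_0)/r^2}1_{C'}\bar Pu\big).
\]
Then $h:=u-w$ solves $\bar Ph=0$ in $C'$. Since $\bar Pu=Pu+(a_{ij}-\bar a_{ij})D_{v_iv_j}u$, \eqref{resolvent} and H\"older's inequality give $(|D_v^2w|^{p_0})_{C'}\le NN_1^{-1}G$ on $C$. By $(R_{p_0,q})$,
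\[
(|D_v^2h|^q)_C^{p_0/q}\le N(|D_v^2h|^{p_0})_{C'}\le N(\cM F+G)\quad\text{on }C .
\]
We may thus take $F_1=2^{p_0}|D_v^2w|^{p_0}$ and $F_2=2^{p_0}|D_v^2h|^{p_0}$.

Lemma \ref{lem_level} and the maximal theorem now give
\[
\|D_v^2u\|_p\le N\|Pu\|_p+N(\gamma_0+\varrho^2)^{1/p_0-1/p_1}\|D_v^2u\|_p .
\]
We fix $\gamma_0$ and $\varrho$ so small that the last term can be absorbed. A partition of unity in $t$ removes the restriction on the support, at the cost of the term $N\|u\|_p$. Finally, a simple matrix satisfies Assumption \ref{ass} for every $R_0$, and letting $R_0\to\infty$ gives $(E_p)$.
\end{proof}

To prove $(R_{p,q})$, we use the following iteration.

\begin{lemma}\label{lem_boot}
Let $\cU'\Subset\cU$ be bounded open sets, $1<p<q<\infty$, $h\in C^\infty(\cU)$, and $\Lambda\ge\||h|+|D_vh|\|_{L_p(\cU)}$. Suppose that for all $r\in[p,q]$ and $\eta\in C_c^\infty(\cU)$,
\begin{equation}\label{boot}
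\|\eta h\|_{S_r}\le N_{r,\eta}\big(\Lambda+\||h|+|D_vh|\|_{L_r(\operatorname{supp}\eta)}\big).
\end{equation}
Then $\|h\|_{S_q(\cU')}\le N\Lambda$, where $N$ depends only on $p$, $q$, the sets, and finitely many of the constants $N_{r,\eta}$.
\end{lemma}

\begin{proof}
Choose $p=r_0<\dots<r_n=q$ with $1/r_j-1/r_{j+1}<1/(4d+2)$. Choose cut-off functions $\eta_0,\dots,\eta_n$ with $\eta_j=1$ near $\operatorname{supp}\eta_{j+1}$ and $\eta_n=1$ on $\cU'$. Then apply \eqref{boot} and Proposition \ref{known} $(iii)$ alternately.
\end{proof}

If $h\in S_p(C_2)$ and $Ph=0$, then $|Yh|\le N|D_v^2h|$. The polynomial $\ell$ in Lemma \ref{lem_poincare} satisfies $P\ell=0$ and $D_v^2\ell=0$. After subtracting it, we may assume when proving $(R_{p,q})$ that
\begin{equation}\label{normal}
\Lambda:=\||h|+|D_vh|\|_{L_p(C_2)}\le N\|D_v^2h\|_{L_p(C_2)} .
\end{equation}

\begin{lemma}\label{lem_RH}
If $d=1$, then $(R_{2,q})$ holds for every $q\in(2,\infty)$.
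\end{lemma}

\begin{proof}
Assume \eqref{normal} with $p=2$. Fix a small absolute constant $\varepsilon_0>0$ such that, for $|\varepsilon|\le\varepsilon_0$, the map
\[
\Psi(t,x,v)=(\tau,y,\omega):=\Big(t+\varepsilon x,\ x,\ \frac{v}{1+\varepsilon v}\Big)
\]
is a diffeomorphism on $C_2$ with $\Psi(C_1)\subset C_{5/4}$ and $C_{3/2}\subset\Psi(C_2)$. There are two cases.

\textbf{1.} $a=a(t+\varepsilon x)$ with $|\varepsilon|\le\varepsilon_0$. We have $Y=(1+\varepsilon v)(\partial_\tau+\omega\partial_y)$ and $1-\varepsilon\omega=(1+\varepsilon v)^{-1}$. In the new variables, the equation becomes
\[
h_\tau+\omega h_y-a(\tau)(1-\varepsilon\omega)^5h_{\omega\omega}+2\varepsilon a(\tau)(1-\varepsilon\omega)^4h_\omega=0\quad\text{in }C_{3/2}.
\]
The leading coefficient depends only on $(\tau,\omega)$ and is uniformly Lipschitz in $\omega$. We extend it to be constant in $\omega$ on each side of $[-2,2]$. Proposition \ref{known} $(ii)$ then gives \eqref{boot}, and Lemma \ref{lem_boot} yields $\|h_{vv}\|_{L_q(C_1)}\le N\Lambda$.

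\textbf{2.} $a=a(x+v_0t)$ with $|v_0|\le1/\varepsilon_0$. A Galilean translation of bounded size reduces us to $a=a(x)$, on the image $\cU$ of $C_2$. By Proposition \ref{known} $(iv)$, a H\"older norm of $h$ on each compact subset of $\cU$ is at most $N\Lambda$. Time differences of $h$ are again solutions. Applying the H\"older estimate to fractional difference quotients finitely many times, as in \cite[Section 5.3]{CC}, we get $|h_t|\le N\Lambda$ on compact subsets. Now apply \eqref{stat} to $\eta h(t,\cdot)$ for each $t$, using $vh_x-ah_{vv}=-h_t$. This bounds $\|(\eta h)_{vv}\|_r$ by the right-hand side of \eqref{boot}. The equation then bounds $\|Y(\eta h)\|_r$ in the same way. Lemma \ref{lem_boot} completes the proof.
\end{proof}

\begin{theorem}\label{thm_simple}
In every dimension, $(E_p)$ and $(R_{p,q})$ hold for all $1<p<q<\infty$.
\end{theorem}

\begin{proof}
\textbf{1.} \emph{$d=1$ and $p\ge2$.} Lemmas \ref{lem_L2}, \ref{lem_RH}, and \ref{lem_pert} give $(E_p)$.

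\textbf{2.} \emph{$d=1$ and $p<2$.} The adjoint $P^*=-Y-a\partial_v^2$ takes the form of $P$, with a simple coefficient, under $(t,v)\mapsto(-t,-v)$. For $\lambda>0$ and $g\in C_c^\infty$, let $\mathcal Tg:=(P^*+\lambda)^{-1}g_{vv}\in S_2$. By \eqref{resolvent} and duality, $\|\mathcal Tg\|_2\le N\|g\|_2$, with $N$ independent of $\lambda$. Also, $\mathcal Tg$ is bounded by Proposition \ref{known} $(iv)$, so it belongs to $L_{p'}$.

Given $C=C_r(z_0)$, take a cut-off function $\eta$ that equals one on $C':=C_{2r}(z_0)$ and is supported in $C_{3r}(z_0)$. Put $w:=\mathcal T(\eta g)$ and $h:=\mathcal Tg-w$. Then $(w^2)_{C'}\le N\cM(g^2)$ on $C$. Since $(P^*+\lambda)h=0$ in $C'$, Proposition \ref{known} $(iv)$ gives
\[
\sup_Ch^2\le N(h^2)_{C'}\le N\cM\big((\mathcal Tg)^2\big)+N\cM(g^2)\quad\text{on }C .
\]
Lemma \ref{lem_level} with $F=(\mathcal Tg)^2$ and $\sigma=p'/2$ shows that $\|\mathcal Tg\|_{p'}\le N\|g\|_{p'}$. Hence, for $u\in C_c^\infty$,
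\[
\Big|\int u_{vv}\,g\Big|=\Big|\int\mathcal Tg\,(P+\lambda)u\Big|\le N\|g\|_{p'}\|(P+\lambda)u\|_p .
\]
Letting $\lambda\to0$ proves $(E_p)$.

\textbf{3.} \emph{$d\ge2$.} After a rotation, $e$ is the last coordinate vector. For fixed $(x',v')$, apply the one-dimensional estimate to $u(t,x'+tv',x_d,v',v_d)$, with the coefficient $a_{dd}$. Integrating in $(x',v')$, we obtain
\[
\|D_{v_d}^2u\|_p\le N\big(\|Pu\|_p+\|D_{v'}D_{v_d}u\|_p+\|D_{v'}^2u\|_p\big).
\]
The $L_p$ estimate for $\Delta_v$, rescaled in $v_d$, gives
\[
\|D_{v'}D_{v_d}u\|_p\le\varepsilon\|D_{v_d}^2u\|_p+N_\varepsilon\|D_{v'}^2u\|_p .
\]
Taking $\varepsilon$ small and using Lemma \ref{lem_tan}, we arrive at $(E_p)$.

\textbf{4.} If $Ph=0$ in $C_2$, then $(E_r)$ applied to $\eta h$ gives \eqref{boot} for every $r$. Thus $(R_{p,q})$ follows from \eqref{normal} and Lemma \ref{lem_boot}.
\end{proof}

\section{Equations with partially small mean oscillation}\label{sec_bmo}

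\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_simple}, Lemma \ref{lem_pert} applies in every dimension. We introduce $\lambda$ by Agmon's method. Add a pair of scalar variables $(y,w)$, and put $\hat P:=P+w\partial_y-\partial_w^2$. Its matrix $\operatorname{diag}(a,1)$ satisfies Assumption \ref{ass} $(N(d)\gamma_0,R_0)$ in dimension $d+1$.

Fix a nonzero $\zeta\in C_c^\infty(\bR^2)$. For $u\in C_c^\infty$ and $\lambda\ge1$, apply Lemma \ref{lem_pert} to $\hat P$ and the function $u(z)\zeta(y,w)\cos(\sqrt\lambda\,w)$. The $L_p$ norm of $\zeta\cos(\sqrt\lambda\,w)$ is bounded below uniformly in $\lambda$. We therefore get
\[
\lambda\|u\|_p+\|D_v^2u\|_p\le N\|(P+\lambda)u\|_p+N(\sqrt\lambda+R_0^{-2})\|u\|_p .
\]
By interpolation, the left-hand side also controls $\sqrt\lambda\|D_vu\|_p$. For $\lambda\ge\lambda_0$ we can absorb the last term, as well as $b\cdot D_vu+cu$. The equation then bounds $Yu$, and Proposition \ref{known} $(i)$ with $a=I$ bounds $(-\Delta_x)^{1/3}u$. By density, \eqref{est} holds on $S_p$. Assumption \ref{ass} is preserved along the segment from $a$ to $I$, so the method of continuity proves the theorem for $T=\infty$.

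Let $T<\infty$. Solving with the right-hand side $f1_{t<T}$ and restricting to $t<T$ gives a solution that satisfies \eqref{est}. For uniqueness, run the method of continuity in the subspaces of functions vanishing for $t<T$. This shows that a solution in $S_p$ vanishes for $t<T$ whenever its right-hand side does. By Proposition \ref{known} $(i)$, every $u\in S_p(T)$ is the restriction of
\[
(Y-\Delta_v+1)^{-1}\big(1_{t<T}(Y-\Delta_v+1)u\big)\in S_p .
\]
Uniqueness in $S_p(T)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spec}]
Let $\tilde a=a$ for $x_d>0$, and $\tilde a(z)=\sR a(z^*)\sR$ for $x_d<0$. Likewise extend $b$, $c$, and $f$ by $\sR b(z^*)$, $c(z^*)$, and $f(z^*)$. The extended equation is invariant under $z\mapsto z^*$. If it has a unique solution, then that solution is invariant, and it is the unique solution in $S_p^{\rm sp}(T)$. It therefore suffices to check Assumption \ref{ass} for $\tilde a$.

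Let $L\ge1$, $L':=2L+2$, and $C=C_r(z_0)$ with $r\le R_0/L'$. If $C$ does not meet $\{x_d=0\}$, we use $\bar a_C$ or $\sR\bar a_{C^*}\sR$. Suppose that it does meet this set.

If $|v_{0d}|\ge Lr$, then $x_d$ has the sign of $x_{0d}+(t-t_0)v_{0d}$ on $C$, outside a subset of relative measure at most $1/L$. Let $\bar a(t)$ equal $\bar a_C(t)$ or $\sR\bar a_{C^*}(t)\sR$ according to this sign. Then $(|\tilde a-\bar a|)_C\le2\gamma_1+N/L$.

If $|v_{0d}|<Lr$, then $|x_{0d}|\le(L+1)r^3$. Hence $C\subset C':=C_{L'r}(z_1)$, where $z_1$ is obtained from $z_0$ by setting $x_{0d}=v_{0d}=0$. This cylinder is invariant under reflection. The matrix
\[
\bar a:=\bar a_{C'}(t)1_{x_d>0}+\sR\bar a_{C'}(t)\sR\,1_{x_d<0}
\]
is simple, because its $(d,d)$ entry depends only on $t$. It satisfies $(|\tilde a-\bar a|)_C\le2(L')^{4d+2}\gamma_1$.

Choosing first $L$ large and then $\gamma_1$ small, we obtain Assumption \ref{ass} $(\gamma_0,R_0/L')$. Theorem \ref{thm_main} now applies.
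\end{proof}

\section{A counterexample}\label{sec_counter}

Here $d=1$, and $N$ and $c$ denote positive absolute constants. Let $M\ge2$ be an integer, and set
\[
\kappa:=\frac{M^3}{M^3-1}\in(1,2),\qquad \varepsilon:=M^{-4},\qquad \mu(\theta):=2+\cos\theta .
\]
The building block of the coefficient is
\[
a_*(t,x):=\begin{cases}1,&0\le t<1,\\ \varepsilon^{-1}\mu(M^3x),&1\le t<1+\varepsilon .\end{cases}
\]
During the first interval, transport turns oscillation in $x$ into oscillation in $v$. The pulse then damps this oscillation at a rate depending on $x$, and so creates a much faster oscillation in $x$. We will show that the amplitude drops only by a factor independent of $M$.

On each of the two intervals, the solution of \eqref{homog} with initial value $w$ is given, after time $s$, by $\bE\,w(X_s,V_s)$. Here
\begin{equation}\label{sde}
dX=-V\,ds,\qquad dV=\sqrt{2a_*}\,dB_s,\qquad (X_0,V_0)=(x,v),
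\end{equation}
$B$ is a Wiener process, and $a_*$ is evaluated at $X_s$. In particular, when $a=1$,
\begin{equation}\label{mode}
e^{i\kappa x}\ \text{ evolves into }\ e^{-\kappa^2s^3/3}e^{i\kappa(x-sv)} .
\end{equation}

Let $\mathcal X$ be the space of continuous complex functions $W(\theta,v)$ that are $2\pi$-periodic in $\theta$, with the norm $[W]:=\sup|W|/(1+|v|)<\infty$. For $W\in\mathcal X$, solve \eqref{homog} with the coefficient $a_*$ and initial value $e^{i\kappa x}W(M^3x,v)$. By periodicity, the solution at time $1+\varepsilon$ has the form $h(x,v)=e^{i\kappa x}H(M^3x,v)$ with $H\in\mathcal X$. Define $\mathcal SW\in\mathcal X$ by
\[
\mathcal SW(\theta,v):=\frac1{M^3}\sum_{j=0}^{M^3-1}e^{-i\theta_j}H(\theta_j,v/M),\qquad \theta_j:=\frac{\theta+2\pi j}{M^3}.
\]
Since $\kappa-1=\kappa/M^3$, we have
\begin{equation}\label{project}
e^{i\kappa x}\mathcal SW(M^3x,v)=\frac1{M^3}\sum_{j=0}^{M^3-1}e^{-2\pi i\kappa j/M^3}\,h\Big(\frac x{M^3}+\frac{2\pi j}{M^6},\frac vM\Big).
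\end{equation}
Thus $\mathcal S$ evolves through one block, averages over translates, and rescales. For large $M$ it is close to an operator of rank one.

\begin{lemma}\label{lem_rank}
There are absolute constants $N_0,q>0$ such that, for each $M$, some linear functional $\ell$ on $\mathcal X$ satisfies
\[
|\ell(W)|\le N_0[W],\qquad |\ell(1)|\ge2q,\qquad [\mathcal SW-\ell(W)]\le N_0M^{-1}[W].
\]
\end{lemma}

\begin{proof}
Let $[W]=1$, and let $\overline W(v)$ be the mean of $W$ in $\theta$. Then $W-\overline W=\partial_\theta W_1$ with $[W_1]\le N$. The evolution over $[0,1]$ is integration against a nondegenerate Gaussian density in $(x,v)$. Integrating by parts in $x$, we see that the solution at time $1$ equals
\[
e^{i\kappa x}g(v)+O\big(M^{-3}(1+|v|)\big).
\]
Here $e^{i\kappa x}g(v)$ is the evolution of $e^{i\kappa x}\overline W(v)$, and $|g|+|g'|\le N(1+|v|)$.

During the pulse, the quadratic variation of $V$ in \eqref{sde} is at most $6$. Hence
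\begin{equation}\label{growth}
|H(\theta,v)|\le N(1+|v|).
\end{equation}
For $|v|\le1$, we also have $\bE\sup_{s\le\varepsilon}|X_s-x|^2\le N\varepsilon^2$. Let $V^\circ:=v+(2\mu(M^3x)/\varepsilon)^{1/2}B_\varepsilon$. Since $\sqrt\mu$ is Lipschitz, It\^o's isometry gives
\[
\bE|V_\varepsilon-V^\circ|^2\le NM^6\varepsilon^2=NM^{-2}.
\]
Consequently, with $Z$ a standard normal random variable,
\begin{equation}\label{frozen}
H(\theta,v)=G(\theta,v)+O(M^{-1})\quad\text{for }|v|\le1,\qquad G(\theta,v):=\bE\,g\big(v+\sqrt{2\mu(\theta)}\,Z\big).
\end{equation}
The function $G$ is bounded and Lipschitz on $\{|v|\le1\}$, with absolute constants. Set
\[
\ell(W):=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}G(\theta,0)\,d\theta,
\]
so that $|\ell(W)|\le N$. For $|v|\le M$, \eqref{frozen} and the error bound for Riemann sums give
\[
|\mathcal SW(\theta,v)-\ell(W)|\le N(1+|v|)/M .
\]
For $|v|\ge M$, the same bound follows from \eqref{growth}.

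Finally, for $W=1$, \eqref{mode} gives $G(\theta,0)=e^{-\kappa^2/3-\kappa^2\mu(\theta)}$. Thus $\ell(1)=-e^{-7\kappa^2/3}I_1(\kappa^2)$, where $I_1$ is the modified Bessel function. This is bounded away from zero for $\kappa\in[1,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
\textbf{1.} \emph{Iteration.} Let $\eta\le\min(1,q/N_0)$ be a small absolute constant, to be fixed in Step 3. Choose $M$ so large that
\begin{equation}\label{choice}
2N_0\le q\eta M,\qquad qM^\alpha>1,\qquad qM^{1-3/(2p)}>1 .
\end{equation}
This is where we use $p>3/2$. Suppose that $[W-A]\le\eta|A|$ for a constant $A$. By Lemma \ref{lem_rank}, the number $A':=\ell(W)$ satisfies $|A'|\ge q|A|$ and $[\mathcal SW-A']\le\eta|A'|$. By induction, there are constants $A_n$ with
\begin{equation}\label{cone}
|A_n|\ge q^n,\qquad [\mathcal S^n1-A_n]\le\eta|A_n| .
\end{equation}

\textbf{2.} \emph{The coefficient and the solution.} Put $t_0=0$, $t_{n+1}=t_n+(1+\varepsilon)M^{-2n}$, and $t_*=\lim t_n$. Define
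\[
a(t,x):=a_*\big(M^{2n}(t-t_n),M^{3n}x\big)\quad\text{for }t_n\le t<t_{n+1},
\]
and $a:=1$ for all other $t$. Then $1\le a\le3M^4$. Let $U$ solve \eqref{homog} with $U(0,x,v)=e^{i\kappa x}$. We have $|U|\le1$. For $t\le t_n$, all derivatives of $U$ in $(x,v)$ are bounded, because the coefficients in \eqref{sde} have bounded derivatives. Moreover,
\begin{equation}\label{floquet}
U(t,x+2\pi/M^3,v)=e^{i\varphi}U(t,x,v),\qquad \varphi:=\frac{2\pi}{M^3-1}\in(0,\pi).
\end{equation}

For $t\ge t_n$, the coefficient has period $2\pi M^{-3(n+1)}$ in $x$. In the original variables, the translations in \eqref{project} at the end of the block $[t_{n-1},t_n]$ are multiples of this period. They therefore commute with the later evolution. By induction, we obtain solutions $U_n$ on $[t_n,t_*)$ such that
\[
U_n(t_n,M^{-3n}x,M^{-n}v)=e^{i\kappa x}(\mathcal S^n1)(M^3x,v).
\]
Each $U_n$ is an average of $x$-translates of $U$, multiplied by constants of modulus one.

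\textbf{3.} \emph{Lower bounds.} Fix $s\in[1/2,1]$ and $x\in\bR$, and let
\[
w(v):=U_n(t_n+M^{-2n}s,M^{-3n}x,M^{-n}v).
\]
By \eqref{mode} and \eqref{cone},
\[
\big|w(v)-A_ne^{-\kappa^2s^3/3}e^{i\kappa(x-sv)}\big|\le N\eta|A_n|\quad\text{for }|v|\le1 .
\]
Since $\kappa s\in[1/2,2]$, we can fix $\eta$ so small that
\begin{equation}\label{diff}
|w(1)-w(0)|\ge cq^n,\qquad |w(1)-2w(0)+w(-1)|\ge cq^n .
\end{equation}
Hence $\int_{-1}^1|\partial_v^kw|\,dv\ge cq^n$ for $k=1,2$.

Let $Q_n:=(t_n,t_{n+1})\times(0,2\pi)\times(-M^{-n},M^{-n})$. By \eqref{floquet}, $|\partial_v^kU|$ is $2\pi$-periodic in $x$. The inequalities of Minkowski and H\"older now give, for $r\ge1$,
\[
\|\partial_v^kU\|_{L_r(Q_n)}\ge\|\partial_v^kU_n\|_{L_r(Q_n)}\ge c\,q^nM^{n(k-3/r)} .
\]
By \eqref{choice}, the right-hand side is unbounded for $(k,r)=(2,p)$ and for $(k,r)=(1,2p)$. Similarly, \eqref{diff} shows that the $C^\alpha$ seminorm of $U$ in $v$ on $Q_n$ is at least $c(qM^\alpha)^n$. By \eqref{floquet}, $\operatorname{Im}U$ is a linear combination of $\operatorname{Re}U$ and its translate by $2\pi/M^3$. Thus $u:=\operatorname{Re}U$ has all three stated properties on $Q$.

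\textbf{4.} \emph{Failure of \eqref{CZ}.} Take $\zeta(t,x)\in C_c^\infty((0,\infty)\times\bR)$ equal to one on $(1,t_*)\times(0,4\pi)$, and let $\tilde u:=\zeta e^{-\jv}u$. Then $\tilde u\in S_p(t_n)$ for every $n$, and $|P\tilde u|\le N_1|\tilde u_v|+F$ for a constant $N_1$ and a function $F\in L_p$, both independent of $n$. If \eqref{CZ} held on each $S_p(t_n)$ with one constant, then interpolation would bound $\tilde u_v$ and $\tilde u_{vv}$ in $L_p(t_n)$ uniformly in $n$. This would give $u_{vv}\in L_p(Q)$, a contradiction.
\end{proof}

\appendix

\section{A kinetic Poincar\'e inequality}\label{sec_app}

\begin{lemma}\label{lem_poincare}
Let $p\in(1,\infty)$ and $h\in S_p(C_2)$. There is a polynomial $\ell$ with $Y\ell=0$ and $D_v^2\ell=0$ such that
\[
\|h-\ell\|_{L_p(C_2)}+\|D_v(h-\ell)\|_{L_p(C_2)}\le N(d,p)\Theta,
\]
where $\Theta:=\|D_v^2h\|_{L_p(C_2)}+\|Yh\|_{L_p(C_2)}$.
\end{lemma}

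\begin{proof}
Write $C_2=\mathcal D\times B$, where $B=\{|v|<2\}$. Put $x_0:=t$ and $v_0:=1$, and let Greek indices run from $0$ to $d$. Let $W_0$ and $W_i$ be the averages of $h$ and $D_{v_i}h$ over $B$. By Poincar\'e's inequality in $v$, the remainder $g:=h-W_\alpha v_\alpha$ satisfies $\|g\|_p+\|D_vg\|_p\le N\Theta$. With $E_{\alpha\beta}:=\frac12(\partial_\alpha W_\beta+\partial_\beta W_\alpha)$, we have
\[
E_{\alpha\beta}v_\alpha v_\beta=Yh-v_\gamma\partial_\gamma g .
\]
The monomials $v_\alpha v_\beta$, $\alpha\le\beta$, are linearly independent. Testing with a dual family in $C_c^\infty(B)$ gives $\|E\|_{W_p^{-1}(\mathcal D)}\le N\Theta$.

We now argue as in the proof of Korn's inequality. On a bounded Lipschitz domain, Ne\v cas's inequality states that
\[
\inf_{c\in\bR}\|\phi-c\|_{W_p^k}\le N\|D\phi\|_{W_p^{k-1}}
\]
for every integer $k$; see \cite[Section 2]{AG}. Since $\partial_\alpha\partial_\beta W_\gamma=\partial_\alpha E_{\beta\gamma}+\partial_\beta E_{\alpha\gamma}-\partial_\gamma E_{\alpha\beta}$, the case $k=-1$ gives a constant matrix $A$ with $\|DW-A\|_{W_p^{-1}}\le N\Theta$. The symmetric part of $A$ is then at most $N\Theta$, so we may take $A$ to be skew-symmetric. The case $k=0$ gives constants $c_\alpha$ with $\|W_\alpha-A_{\alpha\beta}x_\beta-c_\alpha\|_p\le N\Theta$. The polynomial $\ell:=(A_{\alpha\beta}x_\beta+c_\alpha)v_\alpha$ has the required properties.
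\end{proof}

\end{document}
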